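\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\bd}{\bar d}

\begin{document}

\title{No Chv\'atal-type characterisation for perfect clique tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chv\'atal's theorem describes, by $n/2$ simple conditions, exactly which lower bounds on the degree sequence of an $n$-vertex graph force a perfect matching. We show that no such description exists for perfect $K_r$-tilings, for any $r\geq 3$. It is coNP-hard to decide whether a given degree sequence forces a perfect $K_r$-tiling, whether the sequence is read as a lower bound or as the exact list of degrees. Unconditionally, any characterisation by conditions of Chv\'atal's form needs at least $2^{n^c}$ conditions, where $c=c(r)>0$. We also prove that conditions of bounded length cannot give even an asymptotic characterisation, for perfect or for almost perfect $K_r$-tilings.
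\end{abstract}

\maketitle

\begin{center}MSC2020: 05C07, 05C35, 05C70, 68Q17.\end{center}

\section{Introduction}

Many theorems of extremal graph theory deduce the existence of a spanning structure from the vertex degrees alone. In a few cases, such as perfect matchings and Hamilton cycles, we know precisely which lower bounds on the degrees suffice. This paper asks whether the same can be achieved for graph tilings.

An \emph{$H$-tiling} in a graph $G$ is a family of pairwise disjoint copies of $H$, and it is \emph{perfect} if every vertex of $G$ lies in one of them. For cliques, the optimal minimum degree condition is classical.

\begin{thm}[Hajnal and Szemer\'edi~\cite{hs}]\label{hs}
If $r$ divides $n$ and $G$ is an $n$-vertex graph with $\delta(G)\geq(1-1/r)n$, then $G$ has a perfect $K_r$-tiling.
\end{thm}

For general $H$, the minimum degree thresholds were found by Koml\'os~\cite{komlos} for almost perfect tilings and by K\"uhn and Osthus~\cite{ko} for perfect tilings. Each of these three results has a version in which many vertices may lie well below the threshold. Balogh, Kostochka and Treglown~\cite{bkt} conjectured that degrees $d_1\leq\dots\leq d_n$ force a perfect $K_r$-tiling whenever $d_i\geq(r-2)n/r+i$ for all $i<n/r$ and $d_{n/r+1}\geq(r-1)n/r$. Treglown~\cite{treglown} proved this asymptotically, and Li and Zhang~\cite{lz} recently proved it for $r=3$. Hyde, Liu and Treglown~\cite{hlt} gave a degree sequence version of Koml\'os' theorem, and Hyde and Treglown~\cite{ht} gave one of the K\"uhn--Osthus theorem.

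These conditions are sharp in various senses, but none of them captures \emph{all} the degree sequences that force a tiling. To make this precise, let a \emph{sequence} be a list of integers $0\leq d_1\leq\dots\leq d_n\leq n-1$, where $r$ divides $n$. One sequence \emph{majorises} another if it is at least as large in every position. A sequence $\pi$ is \emph{$K_r$-forcing} if every graph whose degree sequence majorises $\pi$ has a perfect $K_r$-tiling. For $r=2$, Chv\'atal's theorem on Hamilton cycles gives a complete answer.

\begin{thm}[Chv\'atal~\cite{chvatal}]\label{chv}
A sequence $d_1\leq\dots\leq d_n$ is $K_2$-forcing if and only if
\[d_i\geq i\quad\text{or}\quad d_{n-i+1}\geq n-i\qquad\text{for all }1\leq i\leq n/2.\]
\end{thm}

Hyde and Treglown~\cite[Section~2]{ht} discuss two goals for tilings. One is a result that is best possible in the sense of Theorem~\ref{chv}. The other, which they call the `holy-grail', is to determine the graphic sequences all of whose realisations have a perfect tiling. They remark that both seem out of reach. Our main result shows that, unless $\mathrm{P}=\mathrm{NP}$, neither problem has an efficiently checkable answer for any clique on at least three vertices.

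\begin{thm}\label{hard}
Let $r\geq3$. There is a polynomial-time algorithm which, given a graph $\Gamma$ of maximum degree at most $3$ and an integer $1\leq\kappa\leq|\Gamma|$, outputs a graphic sequence $\pi$ with the following properties.
\begin{enumerate}[(i)]
\item If $\alpha(\Gamma)\geq\kappa$, then some graph with degree sequence exactly $\pi$ has no perfect $K_r$-tiling.
\item If $\alpha(\Gamma)<\kappa$, then $\pi$ is $K_r$-forcing.
\end{enumerate}
Hence it is coNP-hard to decide whether a sequence is $K_r$-forcing, and also to decide whether every realisation of a graphic sequence has a perfect $K_r$-tiling.
\end{thm}

The last sentence holds because deciding whether $\alpha(\Gamma)\geq\kappa$ is NP-complete for such graphs~\cite{gjs}. Theorem~\ref{hard} is not explained by the NP-completeness of the perfect $K_r$-tiling problem itself~\cite{kh}. Hamiltonicity is NP-complete too, yet Chv\'atal's criterion for forcing it can be checked in linear time.

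Our other two results need no assumption from complexity theory. A \emph{Chv\'atal-type condition with $\ell$ terms} is a statement of the form
\[d_{i_1}\geq a_1\quad\text{or}\quad\cdots\quad\text{or}\quad d_{i_\ell}\geq a_\ell.\]
The sequences that violate it, if there are any, are exactly those majorised by a single sequence, which takes at most $\ell+1$ distinct values. Call the condition \emph{sharp} if this largest violating sequence is not $K_r$-forcing. Call a sequence \emph{$K_r$-maximal} if it is not $K_r$-forcing but every other sequence that majorises it is.

If a list of conditions characterises the $K_r$-forcing sequences, then each $K_r$-maximal sequence is the largest violating sequence of some condition in the list. This way of measuring a characterisation is standard (see the survey~\cite{survey}). For instance, it was used in~\cite{tough} to show that the number of conditions needed for $(1/k)$-toughness grows superpolynomially in $k$. By Theorem~\ref{chv} there are at most $n/2$ $K_2$-maximal sequences, each with at most three values. Larger cliques behave very differently.

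\begin{thm}\label{many}
For every $r\geq3$ there exists $c>0$ such that the following holds for all large $n$ divisible by $r$. There are at least $2^{n^c}$ $K_r$-maximal sequences of length $n$, and one of them takes at least $n^c$ distinct values.
\end{thm}

Most degree sequence results on tilings, including those of~\cite{hlt,ht,treglown}, allow a linear error in the degrees or in the number of uncovered vertices. One might hope that a simple characterisation survives at this level of precision. It does not.

\begin{thm}\label{asymp}
For all $r\geq3$ and $m\geq2$ there exists $\eta>0$ such that, for all large $n$ divisible by $r$, there is a graph $G_0$ with degree sequence $d_1\leq\dots\leq d_n$ and the following properties.
\begin{enumerate}[(i)]
\item Every $K_r$-tiling in $G_0$ leaves at least $\eta n$ vertices uncovered.
\item Every sequence $\pi_1\leq\dots\leq\pi_n$ that takes fewer than $m$ distinct values and satisfies $\pi_i\geq d_i-\eta n$ for all $i$ is $K_r$-forcing.
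\end{enumerate}
\end{thm}

Thus $G_0$ satisfies every sharp condition with at most $m-2$ terms, with linear room to spare, and still has no almost perfect $K_r$-tiling.

\smallskip

{\noindent\bf Organisation of the paper.}
Section~\ref{notation} fixes the notation. In Section~\ref{extremal} we construct the extremal examples behind all three theorems and outline the proofs. Section~\ref{tools} contains our tools for extending a tiling. In Section~\ref{rigidity} we show that the examples can be recovered from their degrees, and in Section~\ref{perfect} we deduce Theorems~\ref{hard} and~\ref{many}. Theorem~\ref{asymp} is proved in Section~\ref{almost}.

\section{Notation and Definitions}\label{notation}

Throughout, $r\geq3$ is fixed and $s:=r-1$. A \emph{tiling} is a $K_r$-tiling, and its members are \emph{tiles}. We write $V(T)$ for the set of vertices covered by a tiling $T$, and $|T|$ for its number of tiles. A vertex \emph{misses} another vertex if the two are non-adjacent, and $\bd_G(v):=|G|-1-d_G(v)$ is the number of vertices that $v$ misses. A vertex is \emph{complete} to a set if it is adjacent to all of its members.

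Given positive integers $m,f,e$ with $f\geq\max\{r,e\}$, set
\[z_j:=10r^2f(2r)^{m-j},\qquad t_j:=z_1+\dots+z_j\qquad(1\leq j\leq m),\]
and let $t_0:=0$ and $t:=t_m$. Since $t-t_j\leq z_j/(2r-1)$, for all $1\leq j\leq m$ we have
\begin{equation}\label{decay}
(s-1)(t-t_j)\leq z_j/2,
\end{equation}
and therefore
\begin{equation}\label{room}
sz_j-2f>(s-1)(t-t_{j-1}+2f).
\end{equation}

\begin{define}
An \emph{$(m,f,e)$-frame} is a set whose size is divisible by $r$, partitioned into sets $Z_1,\dots,Z_m,X_1,\dots,X_m,F,U,K$ such that
\[|Z_j|=z_j,\qquad |X_j|=sz_j\ \ (j<m),\qquad |X_m|=sz_m-e,\qquad |F|+|U|\leq f,\qquad |K|\geq3r^2t.\]
\end{define}

Given $F$ and $U$, a frame of size $n$ exists whenever $r$ divides $n$ and $n\geq4r^2t$. Let $Z:=\bigcup_jZ_j$ and $X:=\bigcup_jX_j$. We use $Z_{\leq j}$, $X_{<j}$ and similar symbols for the obvious partial unions. Vertices of $X$ are \emph{helpers} and vertices of $F$ are \emph{fillers}. The \emph{level} of a vertex of $X_j$ is $j$, and the level of a vertex of $K$ is $m+1$. Finally, set $w_j:=|X_j|-z_j$. By~(\ref{decay}),
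\begin{equation}\label{super}
w_j>f+\sum_{i>j}w_i\qquad\text{for all }1\leq j\leq m.
\end{equation}

\section{Extremal Examples}\label{extremal}

Take an $(m,f,e)$-frame, a graph $\Phi$ on $F$, and subsets $F_1,\dots,F_m$ of $F$. Write $y_j:=|F_j|$. The associated \emph{staircase graph} is obtained from the complete graph on the frame by deleting
\begin{itemize}
\item all edges inside $Z$ and all edges between $Z$ and $K$;
\item all edges between $Z_j$ and $X_{>j}\cup(F\setminus F_j)$, for each $j$;
\item all edges between $X_j$ and $F_j$, for each $j$;
\item all edges inside $F$ that do not belong to $\Phi$.
\end{itemize}
In this graph $\bd(v)=0$ for $v\in U$ and $\bd(v)=t$ for $v\in K$, while
\begin{align*}
d(v)&=|U|+|X_{\leq j}|+y_j&&\text{for }v\in Z_j,\\
\bd(v)&=t_{j-1}+y_j&&\text{for }v\in X_j,\\
\bd(v)&=t+\sum_{j:\,v\in F_j}w_j+\bd_\Phi(v)\leq st+|F|&&\text{for }v\in F.
\end{align*}

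\begin{prop}\label{example}
Suppose that each $F_j$ is independent in $\Phi$, and let $G$ be the staircase graph.
\begin{enumerate}[(i)]
\item If $e=r-2$ and $|U|=r-3$, then no tiling in $G$ covers $Z$.
\item If $U=\emptyset$, then every tiling in $G$ leaves at least $e/(r2^m)$ vertices uncovered.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a tile containing some $z\in Z_j$. Either its other $s$ vertices all lie in $U\cup X_{\leq j}$, or they consist of one filler and $r-2$ vertices of $U\cup X_{<j}$.

For (i), suppose that a tiling covers $Z$. If the tiles meeting $Z_{<j}$ are all of the first kind, then they use all but $r-3$ vertices of $U\cup X_{<j}$. So the tiles meeting $Z_j$ are of the first kind too. By induction $st\leq|U|+|X|=st-1$, a contradiction.

For (ii), give weight $2^{m-j}$ to each vertex of $X_j$. Since $2(r-2)\geq s$, a tile meeting $Z_j$ has weight at least $s2^{m-j}$. The total weight is $\sum_jsz_j2^{m-j}-e$, so at least $e/(s2^{m-1})$ vertices of $Z$ are uncovered.
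\end{proof}

{\noindent\bf Outline of the proofs.}
Suppose that $G$ has degrees at least those of a staircase graph with $y_1<\dots<y_m$, and has no perfect tiling. We try to cover $Z_1,Z_2,\dots$ in turn, spending at most $s$ helpers on each vertex. This works until the helpers run out at the last level. Any helper saved along the way can be passed on to the next level, and would eventually complete the tiling. So no saving is possible, and this determines the neighbourhood of each $Z_j$ in $F$ and makes it independent.

By~(\ref{super}), the degree of a single filler then records the whole set of levels to which it is attached. Degrees can therefore prescribe $\Theta(\log n)$ overlapping independent sets, which is enough to encode an arbitrary graph of bounded degree.

\section{Tools for extending a tiling}\label{tools}

A graph on an $(m,f,e)$-frame is \emph{layered} if
\begin{enumerate}[(L1)]
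\item $d(v)\geq st_j-f$ for every $v\in Z_j$;
\item $\bd(v)\leq t_{j-1}+f$ for every $v\in X\cup K$ of level $j$;
\item $\bd(v)\leq rt$ for every $v\in F\cup U$.
\end{enumerate}
These conditions concern only degrees, and not the positions of the edges. Throughout this section $G$ is a layered graph.

For $1\leq j\leq m$, a \emph{$j$-tiling} is a tiling $T$ that covers $Z_{<j}$ and in which every tile meets $Z_{\leq j}$. We measure how many helpers it saves by
\[g_j(T):=s|V(T)\cap Z_{\leq j}|-|V(T)\cap X_{\leq j}|,\qquad g_j^*(T):=s|V(T)\cap Z_{\leq j}|-|V(T)\cap X|.\]
Each tile makes a non-negative contribution to both quantities. It contributes $0$ to $g_j$ precisely when it consists of one vertex of $Z_{\leq j}$ and $s$ vertices of $X_{\leq j}$. The empty tiling is a $1$-tiling. If $j<m$, then a $j$-tiling $T$ covering $Z_j$ is also a $(j+1)$-tiling, and $g^*_{j+1}(T)\geq g^*_j(T)$.

A $j$-tiling $T$ is \emph{reduced} if no tiling has vertex set $(V(T)\setminus\{x\})\cup\{u\}$, where $x$ is a covered helper and $u\in X\cup K$ is an uncovered vertex of higher level. In particular,
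\begin{equation}\label{missing}
\text{if $T$ is reduced, an uncovered vertex of level $a$ misses a vertex in each tile meeting $X_{<a}$.}
\end{equation}
Any $j$-tiling can be made reduced by repeatedly making such exchanges and discarding tiles that avoid $Z_{\leq j}$. This preserves $V(T)\cap Z_{\leq j}$, increases none of the numbers $|V(T)\cap X_{\leq i}|$, and covers no new vertex of $F\cup U$. Exchanging vertices so that the uncovered ones have large degree is a familiar device, used for example in~\cite{hlt,treglown}.

The next lemma says that a few uncovered helpers make most other vertices available.

\begin{lem}\label{free}
Let $T$ be a reduced $j$-tiling that leaves at least $s$ helpers uncovered. Let $x_1,\dots,x_s$ be $s$ uncovered helpers of lowest levels, in non-decreasing order of level. Let $i$ be the level of $x_s$, and let $T_0$ be the set of tiles meeting $X_{<i}$. Call a vertex outside $V(T_0)\cup F\cup U\cup\{x_1,\dots,x_s\}$ \emph{free} if it is uncovered or lies in a tile to which all of $x_1,\dots,x_s$ are complete. Then
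\begin{enumerate}[(a)]
\item $t_{i-1}\leq|T_0|\leq t_{i-1}+f$;
\item at most $r^2f$ vertices outside $V(T_0)$ are not free;
\item every free vertex of $X\cup K$ misses a vertex in each tile of $T_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $x_\ell$ has level $a$. At most $s-1$ of the $st_{a-1}$ vertices of $X_{<a}$ are uncovered, and a tile contains at most $s$ helpers. So at least $t_{a-1}$ tiles meet $X_{<a}$, and they all lie in $T_0$. By~(\ref{missing}) and (L2), $x_\ell$ misses at most $f$ vertices outside $V(T_0)$. The case $\ell=s$ also gives (a). At most $f+s+rsf\leq r^2f$ vertices outside $V(T_0)$ are therefore not free, which is (b).

Suppose that a free vertex $u\in X\cup K$ is complete to a tile of $T_0$. Put $u$ into that tile in place of a vertex of $X_{<i}$. If $u$ was covered, put $x_s$ in its old position. If $u$ was uncovered, its level is at least $i$. Both cases contradict that $T$ is reduced, and (c) follows.
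\end{proof}

In this setting, any set of at most $s$ free vertices, no two in a common tile, can be \emph{released}: we replace its covered members by distinct vertices $x_\ell$, after which the whole set is uncovered. We find such sets greedily.

\begin{fact}\label{greedy}
Let $D\geq0$ and $A\subseteq Z\cup X\cup K$. Suppose that $|A|>(s-1)(D+2f)$, that $|A\cap Z|\leq D$, and that each vertex of $A\setminus Z$ misses at most $D+f$ vertices of $A$. Then $A\setminus Z$ is non-empty, and each of its vertices lies in a copy of $K_s$ in $G[A]$. The copy can be chosen to have at most one vertex in each tile of a given tiling.
\end{fact}

\begin{proof}
Choosing a vertex of $A\setminus Z$ rules out itself, its tile and the vertices it misses, so at most $D+2f$ vertices of $A$. After at most $s-2$ choices more than $D$ candidates remain, and one of them lies outside $Z$. After $s-1$ choices at least one candidate remains.
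\end{proof}

\begin{lem}\label{extend}
Let $T$ be a $j$-tiling. If $j=m$, suppose also that $g_m(T)\geq e$. Then there is a $j$-tiling $T'$ covering $Z_{\leq j}$ such that $g_j(T')\geq g_j(T)$, $g^*_j(T')\geq g^*_j(T)$ and $V(T')\cap(F\cup U)\subseteq V(T)$.
\end{lem}

\begin{proof}
It suffices to cover one more vertex $z\in Z_j$, subject to the three conclusions and without uncovering any vertex of $Z_{\leq j}$. We may assume that $T$ is reduced. The number of uncovered vertices of $X_{\leq j}$ is at least $|X_{\leq j}|-s(t_j-1)+g_j(T)\geq s$. So Lemma~\ref{free} applies, with $i\leq j$.

If $z$ is complete to a tile of $T_0$, let it replace a helper of that tile. Otherwise $z$ has at most $s|T_0|$ neighbours in $V(T_0)$. Let $A$ be the set of free neighbours of $z$, and set $D:=t-|T_0|$. Every tile meets $Z$, so $|A\cap Z|\leq D$. By (L2) and Lemma~\ref{free}(c), each vertex of $A\setminus Z$ misses at most $D+f$ vertices of $A$. By (L1), Lemma~\ref{free}(a),(b) and~(\ref{decay}),
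\begin{align*}
|A|-(s-1)D&\geq(t_j-|T_0|)-(s-1)(t-t_j)-(r^2+1)f\\
&\geq z_j/2-(r^2+2)f>2sf.
\end{align*}
Fact~\ref{greedy} gives a copy of $K_s$ in $A$ with no two vertices in a common tile. Release it, and join it to $z$ to form a new tile. The resulting tiling covers $V(T)$, $z$, and exactly $s$ further vertices, none in $F\cup U$. Finally, discard any tiles that avoid $Z_{\leq j}$.
\end{proof}

\begin{col}\label{nosaving}
If $G$ has no perfect tiling, then $g_j^*(T)<e$ for every $j$ and every $j$-tiling $T$.
\end{col}

\begin{proof}
Otherwise, as $g_m=g_m^*$, we can apply Lemma~\ref{extend} for $j,j+1,\dots,m$ in turn to obtain an $m$-tiling covering $Z$. It has at most $t$ tiles, so the number $n'$ of uncovered vertices is at least $|K|-st\geq2r^2t$. This number is divisible by $r$, and each uncovered vertex misses at most $rt\leq n'/r-1$ vertices. Theorem~\ref{hs} now completes the tiling.
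\end{proof}

\section{Recovering the structure from the degrees}\label{rigidity}

The following lemma is the main step in the proofs of Theorems~\ref{hard} and~\ref{many}.

\begin{lem}\label{rigid}
Let $G$ be a layered graph on an $(m,f,r-2)$-frame with $|U|=r-3$, and let $0\leq y_1<\dots<y_m\leq f$ be integers. Suppose that no vertex of $U$ misses any vertex, and that for all $j$,
\begin{equation}\label{exact}
d(z)\geq|U|+|X_{\leq j}|+y_j\quad(z\in Z_j),\qquad\bd(x)\leq t_{j-1}+y_j\quad(x\in X_j).
\end{equation}
If $G$ has no perfect tiling, then equality holds throughout~(\ref{exact}) and there are no edges between $Z$ and $K$. Moreover, there are independent sets $F'_1,\dots,F'_m\subseteq F$ with $|F'_j|=y_j$ such that
\begin{equation}\label{filler}
\bd_G(v)\geq t+\sum_{j:\,v\in F'_j}w_j+\bd_{G[F]}(v)\qquad\text{for all }v\in F.
\end{equation}
\end{lem}

\begin{proof}
We begin with an observation.
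\begin{itemize}
\item[$(*)$] If $T$ is a $j$-tiling avoiding $U$, then every triangle that meets $Z_j$ and avoids $V(T)\cup U$ contains two helpers.
\end{itemize}
Indeed, otherwise the triangle together with $U$ forms a new tile that contributes at least $s-1=r-2$ to $g^*_j$, contrary to Corollary~\ref{nosaving}.

\begin{claim}\label{zero}
Every $j$-tiling $T$ avoiding $U$ satisfies $g_j(T)=0$.
\end{claim}

We use downward induction on $j$. Suppose first that $j=m$ and $g_m(T)\geq1$. Replace covered helpers by vertices of $U$ until $U$ is used up or no helper is covered. The result is an $m$-tiling with $g_m^*\geq\min\{1+|U|,s\}=r-2$, which contradicts Corollary~\ref{nosaving}.

Now let $j<m$ and suppose that $g_j(T)\geq1$. By Lemma~\ref{extend} we may assume that $T$ covers $Z_{\leq j}$ and is reduced. By induction $g_{j+1}(T)=0$. Hence $T$ has $t_j$ tiles, each consisting of one vertex of $Z_{\leq j}$ and $s$ vertices of $X_{\leq j+1}$.

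Let $x$ be an uncovered helper of lowest level $i$. Since $g_j(T)\geq1$, we have $i\leq j$. At least $t_{i-1}$ tiles meet $X_{<i}$, so by~(\ref{missing}) and~(\ref{exact}), $x$ misses at most $y_j$ uncovered vertices. In particular, $x$ has a neighbour $z\in Z_{j+1}$. The vertex $z$ is not complete to any tile, since replacing a helper by $z$ would make $g_{j+1}$ positive. Thus $z$ has at most $st_j$ covered neighbours. Exactly $st_j$ vertices of $U\cup X_{\leq j+1}$ are covered, so by~(\ref{exact}), $z$ has at least $y_{j+1}>y_j$ uncovered neighbours outside $U\cup X_{\leq j+1}$. One of them, say $u$, is adjacent to $x$. By $(*)$, applied with $j+1$, we have $u\in X_{>j+1}$.

Set $D:=t-t_j$. We check that an uncovered vertex of $X\cup K$, of level $a$ say, misses at most $D+f$ uncovered vertices. If $a>j+1$, then it misses a vertex in each of the $t_j$ tiles by~(\ref{missing}), and (L2) applies. If $a\leq j+1$, then at most $sz_{j+1}$ vertices of $X_{<a}$ are uncovered. So at least $t_{a-1}-z_{j+1}$ tiles meet $X_{<a}$, and the vertex misses at most $z_{j+1}+f\leq D+f$ uncovered vertices.

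Let $A$ be the set of uncovered neighbours of $z$ outside $F\cup U$. Then $|A|\geq sz_{j+1}-2f$ and $|A\cap Z|\leq D$. By~(\ref{room}) and Fact~\ref{greedy}, $u$ lies in a copy of $K_s$ in $A$. Together with $z$, this copy forms a new tile that contributes at least $1$ to $g_{j+1}$. This contradicts the induction hypothesis and proves Claim~\ref{zero}.

\smallskip

Starting from the empty tiling, Lemma~\ref{extend} gives a tiling that covers $Z_{<m}$ and avoids $U$. For $1\leq j\leq m$, let $T_j$ consist of those of its tiles that meet $Z_{<j}$. By Claim~\ref{zero}, $T_j$ has $t_{j-1}$ tiles and $V(T_j)=Z_{<j}\cup X_{<j}$. So each tile of $T_m$ consists of one vertex of $Z_i$ and $s$ vertices of $X_i$, for some $i$.

Fix $j$ and let $G_j:=G-(V(T_j)\cup U)$. No vertex of $G_j$ is complete to a tile of $T_j$, as it could then replace a helper, contrary to Claim~\ref{zero}. It follows that, within $G_j$,
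\begin{equation}\label{local}
\text{each $z\in Z_j$ has at least $|X_j|+y_j$ neighbours, and each $x\in X_j$ misses at most $y_j$ vertices.}
\end{equation}
Also, each vertex of $X\cup K$ in $G_j$ misses at most $t-t_{j-1}+f$ vertices of $G_j$.

Fix $z\in Z_j$ and let $N$ be its neighbourhood in $G_j$. Then $|N\setminus F|\geq sz_j-2f$, so by~(\ref{room}) we may apply Fact~\ref{greedy} to $N\setminus F$ with $D=t-t_{j-1}$. We find that $N\cap(X\cup K)$ is non-empty, and that each of its vertices lies with $z$ in a copy of $K_r$ in $G_j$. Adding such a copy to $T_j$ gives a $j$-tiling, so Claim~\ref{zero} yields
\[\emptyset\neq N\cap(X\cup K)\subseteq X_j.\]
In particular, $z$ has no neighbour in $K$.

The set $N':=N\setminus X_j$ therefore lies in $Z\cup F$. By $(*)$, no vertex of $N'$ has a neighbour in $N$. Applying~(\ref{local}) to a vertex of $N\cap X_j$ gives $|N'|\leq y_j$, whereas $|N|\geq|X_j|+y_j$. Hence $X_j\subseteq N$ and $|N'|=y_j$. Now~(\ref{exact}) shows that $z$ has exactly $s$ neighbours in each tile of $T_j$. Furthermore, every $x\in X_j$ misses all of $N'$, and so by~(\ref{local}) it misses nothing else in $G_j$. Thus equality holds in~(\ref{exact}), and $F'_j:=N'$ is an independent set that does not depend on the choice of $z\in Z_j$.

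Every vertex of $Z_j$ has a neighbour in $X_j$. So does every vertex of $Z_i$ with $i>j$, because it has $s\geq2$ neighbours in each tile of $T_i$ that meets $Z_j$. Therefore $F'_j\subseteq F$. Finally, a filler misses all of $X_j$ if it lies in $F'_j$, and all of $Z_j$ otherwise. Summing over $j$ gives~(\ref{filler}).
\end{proof}

\section{Degree sequences forcing perfect $K_r$-tilings}\label{perfect}

To encode a graph using few levels, we need the following algorithmic form of a covering lemma of Alon~\cite{alon}.

\begin{fact}\label{cover}
Given an $N$-vertex graph $\Gamma$ of maximum degree at most $3$, one can find in polynomial time independent sets $I_1,\dots,I_p$, with $p=O(\log(2N))$, such that every vertex and every non-adjacent pair is contained in one of them.
\end{fact}

\begin{proof}
Mark each vertex independently with probability $1/2$, and keep the marked vertices that have no marked neighbour. The resulting independent set contains a given vertex or non-adjacent pair with probability at least $2^{-8}$. Each such event depends on at most eight marks. So the method of conditional expectations finds, in polynomial time, an independent set containing at least a $2^{-8}$ proportion of the vertices and pairs not yet dealt with. Now iterate.
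\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Let $N:=|\Gamma|$ and take $I_1,\dots,I_p$ from Fact~\ref{cover}. Set $m:=2p+1$ and $L:=N+m$. Let $Y$ be the union of two disjoint sets $Y'$ and $Y''$, each consisting of $L$ new vertices. Let $F:=V(\Gamma)\cup Y$, and let $\Phi$ be the graph on $F$ with the same edges as $\Gamma$.

List the $2p$ sets $I_a\cup Y'$ and $I_a\cup Y''$ in any order. Enlarge the $j$th of them, using vertices of $Y$, to a set $F_j$ of size $y_j:=L+N+j<2L$. Then $F_1,\dots,F_{m-1}$ are independent in $\Phi$, and
\begin{equation}\label{covered}
\text{each non-edge of $\Phi$ with an end in $V(\Gamma)$ lies inside some $F_j$ with $j<m$.}
\end{equation}
Set $y_m:=2L+\kappa$ and $f:=|F|+r$. Take an $(m,f,r-2)$-frame with this set $F$, with $|U|=r-3$, and with $n:=4r^2tN$ vertices. Since $m=O(\log(2N))$, $n$ is polynomial in $N$. Fix $K'\subseteq K$ of size $(N-\kappa)w_m$.

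For any $\kappa$-set $I\subseteq V(\Gamma)$, not necessarily independent, define a graph $G(I)$ as follows. Form the staircase graph with $F_m:=I\cup Y$. Then split $K'$ into sets of size $w_m$, one for each $v\in V(\Gamma)\setminus I$, and delete the edges from $v$ to its set. Every filler $v$ now satisfies
\begin{equation}\label{budget}
\bd_{G(I)}(v)=t+\sum_{j<m:\,v\in F_j}w_j+w_m+\bd_\Phi(v).
\end{equation}
No vertex of $G(I)$ has a degree that depends on $I$. The algorithm builds $G(I)$ for an arbitrary $\kappa$-set $I$ and outputs its degree sequence $\pi$.

If $\alpha(\Gamma)\geq\kappa$, take $I$ to be independent. By Proposition~\ref{example}(i), $G(I)$ has no perfect tiling. This proves (i).

For (ii), suppose that $G$ has no perfect tiling and that its degree sequence majorises $\pi$. Identify $V(G)$ with the frame so that $d_G(v)\geq d_{G(I)}(v)$ for all $v$. Then $G$ satisfies the hypotheses of Lemma~\ref{rigid}. Let $F'_1,\dots,F'_m$ be the independent sets that it provides. By~(\ref{filler}) and~(\ref{budget}), every filler $v$ satisfies
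\begin{equation}\label{compare}
\sum_{j:\,v\in F'_j}w_j+\bd_{G[F]}(v)\leq\sum_{j<m:\,v\in F_j}w_j+w_m+\bd_\Phi(v).
\end{equation}
We claim that $F'_j=F_j$ for all $j<m$. Otherwise, take the least $j$ for which this fails. As $|F'_j|=|F_j|$, there exists $v\in F'_j\setminus F_j$. Then~(\ref{compare}) gives $w_j\leq f+\sum_{i>j}w_i$, contrary to~(\ref{super}).

Now let $v\in F'_m\cap V(\Gamma)$. By~(\ref{compare}), $\bd_{G[F]}(v)\leq\bd_\Phi(v)$. The sets $F_1,\dots,F_{m-1}$ are independent in $G$, so by~(\ref{covered}), $v$ misses in $G$ every filler that it misses in $\Phi$. It can miss no other filler. Hence every neighbour of $v$ in $\Gamma$ is also its neighbour in $G$. Since $F'_m$ is independent in $G$, it follows that $F'_m\cap V(\Gamma)$ is independent in $\Gamma$. This set has size at least $y_m-|Y|=\kappa$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
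Let $m\geq2$, and set $y_j:=2^m+j$ and $f:=m2^{m+1}+r$. There is a constant $C=C(r)>1$ such that $4r^2t\leq C^m$ for every $m$. Given a large $n$, take $m:=\lfloor\log_Cn\rfloor$.

Let $\mathcal S$ be any family of subsets of $[m]$ of size at least two. Create one filler with label $S$ for each $S\in\mathcal S$. For each $j$, add fillers with label $\{j\}$ until the set $F_j$ of fillers whose label contains $j$ has size $y_j$. Join two fillers in $\Phi$ when their labels are disjoint. Let $G(\mathcal S)$ be the staircase graph on an $(m,f,r-2)$-frame of size $n$ with $|U|=r-3$. By Proposition~\ref{example}(i), it has no perfect tiling.

Suppose that $G$ has no perfect tiling and $d_G(v)\geq d_{G(\mathcal S)}(v)$ for all $v$. By Lemma~\ref{rigid}, equality holds for all $v\notin F$. As in the previous proof, (\ref{filler}) and~(\ref{super}) imply that $F'_j=F_j$, now for all $j\leq m$. Every non-edge of $\Phi$ lies inside some $F_j$, so $\bd_{G[F]}(v)\geq\bd_\Phi(v)$ for every filler $v$. By~(\ref{filler}), equality of degrees holds on $F$ too. Hence the degree sequence of $G(\mathcal S)$ is $K_r$-maximal.

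The fillers are exactly the vertices of $G(\mathcal S)$ with $t<\bd(v)\leq rt$, and by~(\ref{super}) the degree of a filler determines its label. So different families give different sequences. We obtain $2^{2^m-m-1}$ $K_r$-maximal sequences, one of which takes at least $2^m-1$ values. The theorem follows with any $0<c<\log_C2$.
\end{proof}

\section{Almost perfect $K_r$-tilings}\label{almost}

To prove Theorem~\ref{asymp} we pass linearly many saved helpers from each level to the next.

\begin{proof}[Proof of Theorem~\ref{asymp}]
For a positive integer $e$, set
\[e_j:=(2r)^{m-j}e,\qquad y_j:=(2r)^je_1\qquad(1\leq j\leq m),\qquad f:=2y_m.\]
Then $t/e$ depends only on $r$ and $m$. Given a large $n$, take $e$ as large as possible subject to $4r^2t\leq n$. Thus $e/(r2^m)\geq\eta n$ for some $\eta=\eta(r,m)>0$. Let $G_0$ be a staircase graph on an $(m,f,e)$-frame of size $n$ in which $U=\emptyset$, $|F|=y_m$, $\Phi$ has no edges and $|F_j|=y_j$. Proposition~\ref{example}(ii) gives (i).

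Suppose that a sequence $\pi$ satisfies $\pi_i\geq d_i-\eta n$ for all $i$ and is not $K_r$-forcing. We must show that it takes at least $m$ values. Let $G$ be a graph with no perfect tiling whose degree sequence majorises $\pi$. Identify the vertices of $G$, the vertices of $G_0$ and the positions of $\pi$ so that
\begin{equation}\label{sandwich}
d_G(v)\geq\pi(v)\geq d_{G_0}(v)-e\qquad\text{for all }v.
\end{equation}
Then $G$ is layered.

\begin{claim}\label{small}
Every $j$-tiling $T$ in $G$ satisfies $g_j(T)<e_j$.
\end{claim}

For $j=m$ this is Corollary~\ref{nosaving}. Suppose that it holds for $j+1$ but fails for $j$. By Lemma~\ref{extend}, some $j$-tiling covers $Z_{\leq j}$ and leaves at least $e_j=2re_{j+1}$ vertices of $X_{\leq j}$ uncovered. Regard it as a $(j+1)$-tiling. Each of its tiles meets $Z_{\leq j}$ and $g_{j+1}<e_{j+1}$, so it covers fewer than $e_{j+1}$ vertices of $Z_{j+1}$.

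We describe a step that increases $g_{j+1}$, while the number of covered vertices grows by at most $s$ in $X_{\leq j}$ and by at most $2$ in $Z_{j+1}$. The step applies to any $(j+1)$-tiling $T$ that leaves at least $s$ vertices of $X_{\leq j}$ uncovered and covers at most $f$ vertices of $Z_{j+1}$. It can therefore be performed $e_{j+1}$ times, which is a contradiction.

We may assume that $T$ is reduced. Apply Lemma~\ref{free}, noting that $i\leq j$. The tiles of $T_0$ contain at most $s|T_0|-(st_{i-1}-s)\leq sf+s$ vertices of $X_i$. Hence at least $z_i$ vertices of $X_i$ are free. By~(\ref{sandwich}) and Lemma~\ref{free}(a),(c), each of them misses at most $y_j+e\leq f$ vertices outside $V(T_0)$. Greedily choose a clique $Q$ of $s-1$ such vertices, no two in a common tile, and release it. This only exchanges vertices of $X_{\leq j}$ for one another and leaves $T_0$ unchanged. Call the new tiling $T$ again, and set
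\[g:=g_{j+1}(T)<e_1,\qquad q:=|V(T)\cap Z_{\leq j+1}|\geq|T|.\]

Since $z_{j+1}>sf$, some uncovered $z\in Z_{j+1}$ is complete to $Q$. If $z$ is complete to a tile containing a vertex of $X_{\leq j+1}$, then replacing that vertex by $z$ completes the step. Suppose not. At most $g$ tiles avoid $X_{\leq j+1}$, so $z$ has at most $sq+g$ covered neighbours. Exactly $|X_{\leq j+1}|-sq+g$ vertices of $X_{\leq j+1}$ are uncovered. By~(\ref{sandwich}), the number of uncovered neighbours of $z$ outside $X_{\leq j+1}$ is at least
\[y_{j+1}-e-2g>(s-1)(y_j+e).\]
One of them, say $u$, is complete to $Q$. Adding the tile $Q\cup\{z,u\}$ completes the step, and Claim~\ref{small} follows.

\smallskip

Let $2\leq j\leq m$. By Lemma~\ref{extend} there is a reduced $(j-1)$-tiling covering $Z_{<j}$. It has at most $t_{j-1}$ tiles, and by Claim~\ref{small} it covers more than $st_{j-1}-e_1$ vertices of $X_{<j}$. So at least $t_{j-1}-e_1$ of its tiles meet $X_{<j}$, and some $x\in X_j$ is uncovered. By~(\ref{missing}) and~(\ref{sandwich}),
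\[t_{j-1}-f\leq\bd_G(x)\leq n-1-\pi(x)\leq t_{j-1}+f.\]
The same inequalities hold for $j=1$ and any $x\in X_1$. The $m$ intervals $[t_{j-1}-f,\,t_{j-1}+f]$ are pairwise disjoint, so $\pi$ takes at least $m$ distinct values.
\end{proof}

\section{Concluding remarks}

The set $K$ in the proof of Theorem~\ref{hard} can be enlarged freely. So, for any fixed $\varepsilon>0$, both problems remain coNP-hard for sequences in which all but $n^\varepsilon$ terms are at least $n-n^\varepsilon$.

Our results concern complete characterisations, and do not limit what particular sufficient conditions can achieve. In particular, they do not decide the conjecture of Balogh, Kostochka and Treglown for $r\geq4$. All our examples have minimum degree below $n/r$, so they do not satisfy its hypotheses. It would be interesting to know whether the $K_r$-forcing sequences with $d_1>(r-2)n/r$ can be recognised in polynomial time.

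Finally, we have treated only cliques. It is natural to ask for which other graphs $H$ the analogues of Theorems~\ref{hard} and~\ref{asymp} hold, beginning with the bottle graphs of chromatic number at least three that underlie the results of~\cite{hlt,komlos}.

\end{document}
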